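\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cinf}{C^{\infty}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Alt}{Alt}

\title{Lie bialgebroids, Courant algebroids\\ and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that two Lie algebroids in duality form a Lie bialgebroid
if and only if their direct sum is a Courant algebroid. The obstructions are
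three expressions, depending on zero, two and four sections, and each is
alternating once its predecessor vanishes. Counting how many arguments lie in
each summand then reduces them to the definition of a Lie bialgebroid.

Next, we identify the same three expressions with the coefficients of the
Poisson square of a cubic hamiltonian. This gives Roytenberg's form of the
doubling theorem, including the derived bracket formula and the extension to
quasi- and proto-bialgebroids.
\end{abstract}

\section{Introduction}

The compatibility condition in a Lie bialgebra $(\mathfrak g,\mathfrak g^*)$
says that a certain bracket on $\mathfrak g\oplus\mathfrak g^*$ obeys the Jacobi
identity \cite{Dr}. Liu, Weinstein and Xu \cite{LWX} found the corresponding
statement for the \emph{Lie bialgebroids} $(A,A^*)$ of Mackenzie and Xu
\cite{MX}: the bundle $A\oplus A^*$ is a \emph{Courant algebroid}. To prove this
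\emph{doubling theorem}, they expand the Jacobiator of three general sections,
and remove the unwanted terms with the help of earlier results on Lie
bialgebroids. Related direct computations appear in \cite{MS,CDY}.

The main result of Roytenberg's thesis \cite[Chapter 3]{Roy} puts the theorem in
hamiltonian form. Two Lie algebroids in duality determine a cubic function
$\theta$ on the supermanifold $T^*\Pi A$. They form a Lie bialgebroid exactly
when $\{\theta,\theta\}=0$, and the derived bracket of $\theta$ is then the
Courant algebroid structure on $A\oplus A^*$. More generally, every cubic
solution of this equation, called a \emph{proto-bialgebroid}, gives a Courant
algebroid. This approach (see also \cite{Vor,KS3}) is the simplest earlier proof
known to us. It makes the Jacobi identity easy, and the work goes into
translation: one constructs a Legendre transform $T^*\Pi A\simeq T^*\Pi A^*$,
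expresses the Schouten bracket as a derived bracket, converts the compatibility
condition, and converts the resulting bracket back, case by case. A third
approach, through Dirac generating operators \cite{AX,CS}, needs a spinor bundle
and the square of an operator on it.

In this note we prove the doubling theorem without the expansion and without the
translation. The failure of the Courant algebroid axioms is measured by three
\emph{anomalies} $K_0,K_2,K_4$, where $K_{2k}$ depends on $2k$ sections of
$A\oplus A^*$. Each is alternating as soon as the previous one is zero. The
compatibility condition says precisely that $K_{2k}$ vanishes when its first $k$
arguments lie in $A^*$. Because $A$ is a Lie algebroid, $K_{2k}$ also vanishes
when its first $k+1$ arguments lie in $A$. But
\begin{center}
\emph{among $2k$ sections, each in $A$ or in $A^*$, either $k$ lie in $A^*$ or
$k+1$ lie in $A$.}
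\end{center}
This is the whole argument. It uses only the Cartan calculus of each Lie
algebroid separately, and assumes no result about Lie bialgebroids or Courant
algebroids. The converse, and with it the self-duality of Lie bialgebroids, come
out at the same time. The hamiltonian statements follow because $K_0,K_2,K_4$
are the coefficients of $\{\theta,\theta\}$.

The theorems are not new, and several ingredients are borrowed. Over a point
only $K_4$ is present, and the argument is the familiar one for Manin triples.
When the anchor preserves brackets, the skew-symmetry of the Jacobiator in three
arguments is \cite[Lemma 2.6.4]{Roy}, and its skew-symmetry in four is part of
Theorem 3.4 of Liu, Sheng and Xu \cite{LSX}; compare \cite{HS}. Formula
\eqref{eq:K2} and the first assertion of Lemma \ref{lem:unique} are essentially
in Vaisman's paper \cite{Va1}. The last two expressions in Lemma
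\ref{lem:defect} occur as error terms in \cite[Theorem 3.1]{LWX}. Section
\ref{sec:ham} uses the derived brackets of Kosmann-Schwarzbach \cite{KS2} in the
manner of \cite{Roy,Roy2}. What we have not seen elsewhere is the matching of
the three anomalies with the three components of the compatibility condition,
followed by their successive elimination by counting. All the borrowed
identities are proved below.

The plan of the note is as follows. Section \ref{sec:def} fixes the definitions.
Sections \ref{sec:anom} and \ref{sec:double} prove the doubling theorem, and
Section \ref{sec:manin} treats Manin triples. In Section \ref{sec:ham} we turn
to hamiltonians and proto-bialgebroids. Together these cover Proposition 3.6.5
and Theorems 3.7.1, 3.7.3 and 3.8.2 of \cite{Roy}. We do not discuss the
separate parts of the thesis on $L_\infty$-algebras and Poisson cohomology.

Everything is smooth and real, and repeated indices are summed. The letters
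$f,g$ denote functions on the base $M$; $X,Y$ are sections of $A$; $\xi,\eta$
are sections of $A^*$; and $u,v,w,z$ are sections of a bundle $E$, usually
$A\oplus A^*$.

\section{Lie bialgebroids and Courant algebroids}\label{sec:def}

We begin with the definitions, and with the axioms that hold for any pair of Lie
algebroids in duality.

A \emph{Lie algebroid} is a vector bundle $A\to M$ with a Lie bracket on
$\Gamma(A)$ and a bracket-preserving bundle map $\rho:A\to TM$, such that
$[X,fY]=f[X,Y]+(\rho(X)f)Y$. Its differential $d$ on $\Gamma(\wedge A^*)$ is
determined by
\begin{equation}\label{eq:cartan}
df(X)=\rho(X)f,\qquad d\xi(X,Y)=\rho(X)\xi(Y)-\rho(Y)\xi(X)-\xi([X,Y]).
\end{equation}
The Lie derivative $L_X$ is $[X,\cdot\,]$ on $\Gamma(A)$ and $di_X+i_Xd$ on
$\Gamma(\wedge A^*)$. It extends to all tensors and obeys the product rule for
contractions. One has $d^2=0$ and $[L_X,L_Y]=L_{[X,Y]}$.

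Let $A^*$ be a Lie algebroid as well, with differential $d_*$ and Lie
derivatives $L_\xi$. We write $\rho$ for both anchors. The \emph{Schouten
bracket} of $A^*$ is the operation on $\Gamma(\wedge A^*)$ for which
$[\alpha,\cdot\,]$ is a derivation of degree $|\alpha|-1$ of the exterior
product, and
\[
[\alpha,\beta]=-(-1)^{(|\alpha|-1)(|\beta|-1)}[\beta,\alpha],\qquad
[\xi,\cdot\,]=L_\xi,\qquad [f,\cdot\,]=-i_{d_*f}.
\]

\begin{defn}[\cite{MX}, in the form given in \cite{KS1}]
The pair $(A,A^*)$ is a \emph{Lie bialgebroid} if $d$ is a derivation of the
Schouten bracket, that is, if
\[
\Delta(\alpha,\beta)=d[\alpha,\beta]-[d\alpha,\beta]+(-1)^{|\alpha|}[\alpha,d\beta]
\]
vanishes for all homogeneous $\alpha,\beta\in\Gamma(\wedge A^*)$.
\end{defn}

The expression $\Delta$ has the same graded skew-symmetry as the bracket. It is
a derivation in $\beta$, being the graded commutator of $d$ and
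$[\alpha,\cdot\,]$ minus $[d\alpha,\cdot\,]$. Hence $\Delta=0$ if and only if it
vanishes on generators:
\begin{equation}\label{eq:gen}
\Delta(f,g)=0,\qquad \Delta(\xi,f)=0,\qquad \Delta(\xi,\eta)=0.
\end{equation}

\begin{defn}[{\cite[Definition 2.6.1]{Roy}}]\label{def:CA}
Let $E\to M$ be a vector bundle with a nondegenerate symmetric form
$\ip\cdot\cdot$, a bundle map $\rho:E\to TM$ and an $\mathbb R$-bilinear
operation $\circ$ on $\Gamma(E)$. Define $\DD f\in\Gamma(E)$ by
$\ip{\DD f}{u}=\rho(u)f$. Then $E$ is a \emph{Courant algebroid} if
\begin{enumerate}
\item the Jacobiator $J(u,v,w)=u\circ(v\circ w)-v\circ(u\circ w)-(u\circ v)\circ w$ is zero;
\item $\rho(u\circ v)=[\rho(u),\rho(v)]$;
\item $u\circ(fv)=f(u\circ v)+(\rho(u)f)v$;
\item $u\circ u=\half\DD\ip uu$, or equivalently $u\circ v+v\circ u=\DD\ip uv$;
\item $\rho(u)\ip vw=\ip{u\circ v}{w}+\ip{v}{u\circ w}$.
\end{enumerate}
If only Properties 3--5 are required, $E$ is called a \emph{metric algebroid}
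\cite{Va2}.
\end{defn}

The \emph{double} of $(A,A^*)$ is $E=A\oplus A^*$ with the form
$\ip{X+\xi}{Y+\eta}=\xi(Y)+\eta(X)$, the anchor $\rho(X+\xi)=\rho(X)+\rho(\xi)$,
so that $\DD=d+d_*$, and the operation
\begin{equation}\label{eq:double}
(X+\xi)\circ(Y+\eta)=\bigl([X,Y]+L_\xi Y-i_\eta d_*X\bigr)
+\bigl([\xi,\eta]+L_X\eta-i_Yd\xi\bigr).
\end{equation}
On $A$ and on $A^*$ it restricts to the given brackets. It is best read as a
formula for an operator. For $\omega\in\Gamma(\wedge^2A^*)$ and
$\pi\in\Gamma(\wedge^2A)$, put $\omega^\flat(Y+\eta)=i_Y\omega$ and
$\pi^\flat(Y+\eta)=i_\eta\pi$. Then
\begin{equation}\label{eq:op}
(X+\xi)\circ{}\cdot{}\;=\;L_X+L_\xi-(d_*X)^\flat-(d\xi)^\flat .
\end{equation}

\begin{lem}\label{lem:metric}
The double is always a metric algebroid.
\end{lem}
\begin{proof}
In \eqref{eq:op} the Lie derivatives obey the product rule, and the other two
terms are skew-adjoint bundle maps. This gives Properties 3 and 5. For
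$u=X+\xi$,
\[
u\circ u=(L_\xi-i_\xi d_*)X+(L_X-i_Xd)\xi=(d_*+d)\bigl(\xi(X)\bigr)=\half\DD\ip uu .\qedhere
\]
\end{proof}

\section{The three anomalies}\label{sec:anom}

We now measure how far a metric algebroid is from being a Courant algebroid.

\begin{defn}
The \emph{anomalies} of a metric algebroid are
\[
K_0(f,g)=\ip{\DD f}{\DD g},\qquad
K_2(f;u,v)=\ip{\DD f\circ u}{v},\qquad
K_4(u,v,w,z)=\ip{J(u,v,w)}{z}.
\]
\end{defn}

Property 4 gives $\DD f\circ u=\DD(\rho(u)f)-u\circ\DD f$. Pairing with $v$ and
applying Property 5, we get
\begin{equation}\label{eq:K2}
K_2(f;u,v)=\bigl(\rho(u\circ v)-[\rho(u),\rho(v)]\bigr)f .
\end{equation}
Thus Properties 1 and 2 say that $K_4=0$ and $K_2=0$. The latter forces $K_0=0$,
since $K_0(f,g)u=\DD f\circ(gu)-g(\DD f\circ u)$ by Property 3. Hence \emph{a
metric algebroid is a Courant algebroid if and only if its three anomalies
vanish}.

\begin{lem}\label{lem:alt}
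If $K_0=0$, then $K_2$ is alternating in $u,v$. If $K_2=0$, then $K_4$ is
alternating in all four arguments.
\end{lem}
\begin{proof}
By Property 5, $K_2(f;u,u)=\half K_0(f,\ip uu)$, which proves the first claim.
For the second, it suffices to set two adjacent arguments equal. Properties 4
and 5 give
\begin{align*}
J(u,u,w)&=-\half\,(\DD\ip uu)\circ w,\\
J(u,v,v)&=\half\,u\circ\DD\ip vv-\half\,\DD\bigl(\rho(u)\ip vv\bigr)
=-\half\,(\DD\ip vv)\circ u,\\
\ip{J(u,v,w)}{w}&=\half\bigl([\rho(u),\rho(v)]-\rho(u\circ v)\bigr)\ip ww .
\end{align*}
For the last line, skew-symmetrize
$\half\rho(u)\rho(v)\ip ww=\ip{u\circ(v\circ w)}{w}+\ip{v\circ w}{u\circ w}$ in
$u,v$. If $K_2=0$, the first two lines vanish by the definition of $K_2$, and
the third by \eqref{eq:K2}.
\end{proof}

\section{The doubling theorem}\label{sec:double}

Let $A$ and $A^*$ be Lie algebroids in duality, with no compatibility assumed.
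The three expressions in \eqref{eq:gen} turn out to be values of the three
anomalies.

\begin{lem}\label{lem:defect}
In the double of $(A,A^*)$ one has
\[
\Delta(f,g)=-\ip{\DD f}{\DD g},\qquad
\Delta(\xi,f)=\DD f\circ\xi,\qquad
\Delta(\xi,\eta)^\flat=J(\xi,\eta,\cdot\,).
\]
\end{lem}
\begin{proof}
From the definitions, and from $d_*^2f=0$ in the very last step,
\begin{align*}
\Delta(f,g)&=-\ip{df}{d_*g}-\ip{d_*f}{dg}=-\ip{\DD f}{\DD g},\\
\Delta(\xi,f)&=d\,i_{d_*f}\xi+i_{d_*f}d\xi+[df,\xi]
=L_{d_*f}\xi+[df,\xi]=\DD f\circ\xi .
\end{align*}
For $\omega,\omega'\in\Gamma(\wedge^2A^*)$ we have
$\omega^\flat{\omega'}^\flat=0$, and the product rule gives
$[L_\xi,\omega^\flat]=(L_\xi\omega)^\flat$. So, by \eqref{eq:op},
\begin{align*}
J(\xi,\eta,\cdot\,)&=\bigl[L_\xi-(d\xi)^\flat,\;L_\eta-(d\eta)^\flat\bigr]
-L_{[\xi,\eta]}+(d[\xi,\eta])^\flat\\
&=\bigl(d[\xi,\eta]+L_\eta d\xi-L_\xi d\eta\bigr)^\flat=\Delta(\xi,\eta)^\flat .\qedhere
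\end{align*}
\end{proof}

\begin{thm}\label{thm:main}
Two Lie algebroids $A$, $A^*$ in duality form a Lie bialgebroid if and only if
their double is a Courant algebroid.
\end{thm}
\begin{proof}
If the anomalies vanish, Lemma \ref{lem:defect} gives \eqref{eq:gen}.

Conversely, let $\Delta=0$. By additivity, we may test the anomalies on sections
each of which lies in $A$ or in $A^*$. Lemma \ref{lem:defect} gives $K_0=0$.

By Lemma \ref{lem:alt}, $K_2$ is now alternating. Of its two section arguments,
either one lies in $A^*$ or both lie in $A$. In the first case, move that
argument to the front and use $\DD f\circ\xi=\Delta(\xi,f)=0$. In the second,
use \eqref{eq:K2} and the fact that the anchor of $A$ preserves brackets. Hence
$K_2=0$.

By Lemma \ref{lem:alt} again, $K_4$ is alternating. Of its four arguments,
either two lie in $A^*$ or three lie in $A$; move these to the front. In the
first case use $J(\xi,\eta,\cdot\,)=\Delta(\xi,\eta)^\flat=0$, and in the second
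use the Jacobi identity of $A$. Hence $K_4=0$.
\end{proof}

\begin{cor}[\cite{MX,KS1}]
The notion of a Lie bialgebroid is symmetric in $A$ and $A^*$.
\end{cor}
\begin{proof}
The pairs $(A,A^*)$ and $(A^*,A)$ have the same double.
\end{proof}

\begin{rem}
In \cite{LWX} the axioms are written for the skew-symmetric bracket
$[u,v]=u\circ v-\half\DD\ip uv$. All but one follow from Properties 2--5 and
$K_0=0$ by substitution. The remaining one is
\[
[[u,v],w]+[[v,w],u]+[[w,u],v]=\DD T,\qquad T=\half\Alt\ip{u\circ v}{w},
\]
where $\Alt$ is the signed average over permutations of $u,v,w$. To obtain it,
put $U=\Alt\bigl((u\circ v)\circ w\bigr)$ and $V=\Alt\bigl(u\circ(v\circ w)\bigr)$.
Property 1 gives $U=2V$ and Property 4 gives $U+V=2\DD T$, so $3U=4\DD T$. Since
$K_2=0$, we have $[[u,v],w]=(u\circ v)\circ w-\half\DD\ip{[u,v]}{w}$. The cyclic
sum of this is $3U-3\DD T=\DD T$.
\end{rem}

\section{Manin triples}\label{sec:manin}

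The same count, made with three arguments, lets us recognize a double without
computing any mixed brackets.

\begin{lem}\label{lem:unique}
If $\circ$ and $\circ'$ are metric algebroid structures on $E$ with the same
form and anchor, then $\ip{u\circ v-u\circ'v}{w}$ is a section of
$\wedge^3E^*$. When $E=A\oplus A^*$, the two operations are equal provided they
agree, locally, on pairs from a frame of $A$ and on pairs from a frame of $A^*$.
\end{lem}
\begin{proof}
The expression is alternating in $u,v$ by Property 4, alternating in $v,w$ by
Property 5, and $\cinf(M)$-linear in $w$. Of any three frame elements, two lie
in the same summand.
\end{proof}

\begin{cor}[\cite{LWX}]
Suppose a Courant algebroid $E$ is the direct sum of two isotropic subbundles
$A$ and $B$ whose spaces of sections are closed under $\circ$. Then
$B\simeq A^*$, the pair $(A,B)$ is a Lie bialgebroid, and $E$ is its double.
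\end{cor}
\begin{proof}
The form puts $A$ and $B$ in duality, and Properties 1--4 make them Lie
algebroids. By Lemmas \ref{lem:metric} and \ref{lem:unique}, $E$ is their
double. Now apply Theorem \ref{thm:main}.
\end{proof}

\section{The cubic hamiltonian and proto-bialgebroids}\label{sec:ham}

It remains to obtain the hamiltonian statements of \cite{Roy}. Nothing above
depends on this section.

Choose coordinates $x^i$ on $M$ and dual local frames $e_a$ of $A$ and $e^a$ of
$A^*$. The cotangent bundle $T^*\Pi A$ has even coordinates $x^i,p_i$ and odd
coordinates $e^a,e_a$, where $p_i$ and $e_a$ are the momenta of $x^i$ and $e^a$.
Its canonical even Poisson bracket is given by
\[
\{p_i,x^j\}=-\{x^j,p_i\}=\delta_i^j,\qquad \{e_a,e^b\}=\{e^b,e_a\}=\delta_a^b,
\]
all other brackets of coordinates being zero. Give $x^i,e^a,e_a,p_i$ the degrees
$0,1,1,2$. Under a change of chart, $e_a$ and $e^a$ transform as dual frames,
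and $p_i$ becomes a combination of the $p_j$ and the $e^ae_b$. The degree is
therefore intrinsic, and the bracket lowers it by $2$. The functions of degree
$0$ and $1$ are $\cinf(M)$ and $\Gamma(A\oplus A^*)$, and $\{u,v\}=\ip uv$.

\begin{lem}\label{lem:derived}
Let $\theta$ have degree $3$, and put $D=\{\theta,\cdot\,\}$. The \emph{derived
bracket} $u\circ v=\{Du,v\}$ and the anchor $\rho(u)f=\{Du,f\}$ make
$A\oplus A^*$ a metric algebroid, with $\DD f=Df$.
\end{lem}
\begin{proof}
$D$ is an odd derivation of the Poisson bracket. Applying it to $\{u,f\}=0$
gives $\rho(u)f=\ip{u}{Df}$, so $\rho$ is a bundle map and $\DD f=Df$. Applying
it to $\{u,u\}$ gives Property 4. Properties 3 and 5 hold because
$\{Du,\cdot\,\}$ is an even derivation of the product and of the bracket.
\end{proof}

We shall describe all these derived brackets at once. By \emph{bracket data} we
mean anchors and skew-symmetric brackets on $A$ and $A^*$, subject only to the
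Leibniz rule, together with $\phi\in\Gamma(\wedge^3A^*)$ and
$\psi\in\Gamma(\wedge^3A)$. Their \emph{double} is defined as before, with
\[
-\phi(X,Y,\cdot\,)-\psi(\xi,\eta,\cdot\,)
\]
added to the right side of \eqref{eq:double}. It is still a metric algebroid:
Lemma \ref{lem:metric} used only \eqref{eq:cartan} and the Leibniz rule, and
adding an alternating tensor does not affect Properties 3--5.

Write $\rho(e_a)=\rho^i_a\partial_i$, $\rho(e^a)=\rho^{ai}\partial_i$,
$[e_a,e_b]=C^c_{ab}e_c$ and $[e^a,e^b]=\bar C^{ab}_ce^c$, and set
\begin{equation}\label{eq:theta}
\begin{gathered}
\theta=\mu+\gamma+\tfrac16\phi_{abc}\,e^ae^be^c+\tfrac16\psi^{abc}\,e_ae_be_c,\\
\mu=\rho^i_a\,e^ap_i-\half C^c_{ab}\,e^ae^be_c,\qquad
\gamma=\rho^{ai}\,e_ap_i-\half\bar C^{ab}_c\,e_ae_be^c .
\end{gathered}
\end{equation}
This is the hamiltonian of \cite{Roy}, where $\gamma$ is obtained through the
Legendre transform and is written $L^*\gamma$. Here its independence of the
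chart will be automatic.

\begin{prop}\label{prop:derived}
Formula \eqref{eq:theta} is a bijection from bracket data to functions of degree
$3$ on $T^*\Pi A$. The derived bracket and anchor of $\theta$ are those of the
double.
\end{prop}
\begin{proof}
Work first in one chart, where \eqref{eq:theta} is the general function of
degree $3$. Since
\[
De_a=\frac{\partial\theta}{\partial e^a}
=\rho^i_ap_i-C^c_{ab}\,e^be_c-\half\bar C^{bc}_a\,e_be_c+\half\phi_{abc}\,e^be^c,
\]
we have
\[
\{De_a,f\}=\rho^i_a\partial_if,\qquad \{De_a,e_b\}=C^c_{ab}\,e_c-\phi_{abc}\,e^c .
\]
These are $\rho(e_a)f$ and $e_a\circ e_b$ in the double. The same holds with $A$
and $A^*$ exchanged, so the two structures agree by Lemma \ref{lem:unique}.

These formulas also show that the operation and the anchor determine both
$\theta$ and the bracket data. Hence the local hamiltonians of global data agree
on overlaps, and so do the local data of a global hamiltonian.
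\end{proof}

\begin{thm}\label{thm:proto}
The double of given bracket data is a Courant algebroid if and only if
$\{\theta,\theta\}=0$, that is, if and only if $\theta$ is a proto-bialgebroid
structure.
\end{thm}
\begin{proof}
Put $Q=\half\{\theta,\theta\}$, so that $D^2=\{Q,\cdot\,\}$. Applying $D$ to
$\{Df,g\}=0$ and to $\{Du,v\}=u\circ v$, we get
\[
\{\{Q,f\},g\}=K_0(f,g),\qquad \{\{Q,u\},v\}=D(u\circ v)-\{Du,Dv\}.
\]
Bracket the second equation with $f$, or with $w$ and then $z$. By the Jacobi
identity and \eqref{eq:K2},
\[
\{\{\{Q,u\},v\},f\}=K_2(f;u,v),\qquad
\{\{\{\{Q,u\},v\},w\},z\}=-K_4(u,v,w,z).
\]
So the anomalies vanish if $Q=0$.

Conversely, $Q$ has degree $4$, so it is a combination of monomials of the types
$pp$, $pee$ and $eeee$. Up to sign, bracketing with $x^i$, $e^a$ or $e_a$ is
differentiation by $p_i$, $e_a$ or $e^a$. The coefficients of the three types
are therefore constant multiples of values of $K_0$, $K_2$ and $K_4$, and $Q=0$
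if these vanish.
\end{proof}

Quasi-Lie bialgebroids are the solutions with $\psi=0$, so they are included.
For $\phi=\psi=0$ we arrive at the doubling theorem in the form given to it in
\cite{Roy}.

\begin{thm}
For Lie algebroids $A$, $A^*$ in duality and $\theta=\mu+\gamma$, the following
are equivalent:
\begin{enumerate}
\item $(A,A^*)$ is a Lie bialgebroid;
\item $A\oplus A^*$ with the operation \eqref{eq:double} is a Courant algebroid;
\item $\{\theta,\theta\}=0$;
\item $\{\mu,\gamma\}=0$.
\end{enumerate}
In this case $D=\{\theta,\cdot\,\}$ is a homological vector field, and the
Courant algebroid is given by
\[
\ip uv=\{u,v\},\qquad \DD f=\{\theta,f\},\qquad u\circ v=\{\{\theta,u\},v\}.
\]
\end{thm}
\begin{proof}
Theorems \ref{thm:main} and \ref{thm:proto} give the equivalence of (1), (2) and
(3). If either Lie algebroid structure is replaced by zero, then $\Delta=0$
trivially; hence $\{\mu,\mu\}=\{\gamma,\gamma\}=0$ and
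$\{\theta,\theta\}=2\{\mu,\gamma\}$. Finally, (3) gives $D^2=0$, and the
formulas are those of Lemma \ref{lem:derived} and Proposition
\ref{prop:derived}.
\end{proof}

\end{document}
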